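# The quantum principle of regular entropic fluctuations at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benoist, Bruneau, Jakšić, Panati and Pillet derived the strong quantum principle of regular entropic fluctuations (PREF) on a bounded interval from axioms about resonances. They later proved it for the weakly coupled spin–fermion model. For a finite system coupled polynomially to free Fermi reservoirs, we remove the axioms, the weak-coupling assumption and the restriction to a bounded interval. Under two explicit conditions on the interaction, and at every coupling strength, the system relaxes to a unique steady state and the strong PREF holds on all of $\mathbb R$ with a real-analytic rate. This gives the full quantum Evans–Searles and Gallavotti–Cohen large deviation principles.

## 1. Previous results and what is new

The paper [1] attaches three entropic functionals to a state of an open quantum system: two-time measurement (2tm), ancilla tomography (anc) and quantum phase space contraction (qpsc). They coincide in the reference state $\omega$.

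The *strong PREF* on an interval says that the 2tm and ancilla functionals of the steady state $\omega_+$ have the same differentiable exponential growth rate $F(\alpha)$ there as the functional of $\omega$. The *strong + qpsc PREF* requires this of the third functional too.

The best previous results are the following; see also the review [3].

* The main result of [1], Theorems 4.4 and 4.5, gives the strong + qpsc PREF on an interval $]\frac12-\vartheta,\vartheta[$. It is conditional. The axioms (Deform1–3) postulate a single leading resonance, resolvent bounds, domain conditions and non-vanishing residues. Faithfulness of $\omega_+$ on the small system is also assumed.
* For the spin–fermion model, [2] proves the strong + qpsc PREF on $]-\vartheta,1+\vartheta[$ for couplings $0<|\lambda|<\Lambda(\vartheta)$, building on [4]. The threshold $\Lambda(\vartheta)$ shrinks as $\vartheta$ grows, so at any fixed coupling the interval is bounded.

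Related work concerns weak coupling to Bose fields [5], exactly solvable quasi-free systems [6], and ergodicity of the spin–boson model at arbitrary coupling but small tunnelling [7].

We prove the existence and simplicity of the leading resonance, the non-vanishing of the 2tm and ancilla residues, and the faithfulness of $\omega_+$ on the small system. There is no small parameter, and $\alpha$ is any real number.

We do not proceed by verifying (Deform2), because as stated it excludes positive entropy production. Indeed, in the notation of [1], Theorem 4.3 and (Deform2)(e) give $\omega_+(A)=\langle D^{-1}\mathcal R_{1/2}^*\Omega,A\Omega\rangle$ for a norm-dense set of $A$. Hence $\omega_+$ is $\omega$-normal, and a normal steady state has zero entropy production [8].

The complex translation used below is due to Jakšić and Pillet [4]. The Perron–Frobenius argument is modelled on the Markovian theory [9, 10]. The new steps are Proposition 1, which gives quasi-compactness at every coupling, and Proposition 4, which gives strict positivity. The proof of the latter combines asymptotic fields with arguments of Wiener and Reeh–Schlieder type.

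## 2. Setting and results

For $j=1,\dots,M$, let $\beta_j>0$ and $\mathcal K_j=L^2(\mathbb R,dE;\mathfrak g_j)$, where $\mathfrak g_j$ is a separable Hilbert space with a conjugation. On $\mathcal K=\bigoplus_j\mathcal K_j$ put
$$f^\#(E)=\overline{f(-E)},\quad (f,g)=\langle f^\#,g\rangle,\quad f_t=e^{itE}f,\quad k=\bigoplus_j\beta_jE,\quad S=(1+e^{-k})^{-1}.$$

Reservoir $j$ is generated by fields $\varphi(f)$, linear in $f\in\mathcal K_j$, with $\varphi(f)^*=\varphi(f^\#)$ and $\{\varphi(f),\varphi(g)\}=(f,g)$. Its dynamics is $\varphi(f)\mapsto\varphi(f_t)$. Its thermal state is quasi-free with two-point function $(f,Sg)$. This is the free Fermi gas over $L^2(\mathbb R_+;\mathfrak g_j)$ in the "glued" notation of [2, 4]. Fields of different reservoirs either all commute, as in [1, 2], or all anticommute.

Let $\mathcal O_R$ be the reservoir algebra and $\omega_R$ the product of the thermal states. Put $\mathcal O=M_d\otimes\mathcal O_R$ and, as in [2], $\omega=d^{-1}\mathrm{tr}\otimes\omega_R$. The modular group is $\varsigma^\theta(\varphi(f))=\varphi(e^{-i\theta k}f)$. The free dynamics $\tau_0^t=e^{t\delta_0}$ acts on $M_d$ through a Hamiltonian $H$.

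Call $f$ *regular* if it extends holomorphically to a strip $|\operatorname{Im}E|<\eta'$ and
$$\sup_{|y|<\eta'}\int e^{c|E|}\|f(E+iy)\|^2dE<\infty\qquad\text{for all }c.$$
In [2] this is assumed for every $\eta'$.

Throughout, $V$ is a self-adjoint polynomial in regular fields with coefficients in $M_d$. The dynamics $\tau$ is generated by $\delta_0+i[V,\cdot]$. By Gram–Schmidt we can write
$$V=\sum_{I=\{i_1<\dots<i_p\}}Q_I\otimes\varphi(v_{i_1})\cdots\varphi(v_{i_p}),\qquad Q_I^*=\pm Q_I .$$
Here $v_1,\dots,v_n$ are orthonormal and regular, and $v_i=v_i^\#\in\mathcal K_{j(i)}$. Our two conditions are:

**(H1)** The matrix $G_{li}(E)=\langle v_l(E),v_i(E)\rangle$ is invertible for every real $E$.

**(H2)** Only scalars commute with $H+Q_\emptyset$ and all $Q_I$, $I\ne\emptyset$.

If $Q_\emptyset=0$, both conditions are unchanged under $V\to\lambda V$ with $\lambda\neq0$. They hold, for example, for $H=\sigma_z$ and $V=\lambda\sum_j\sigma_x\otimes\varphi(v_j)$ with $v_j\propto e^{-E^2}$. They also hold for the Anderson impurity model with Gaussian tunnelling amplitudes and any on-site interaction.

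Let $\omega_t=\omega\circ\tau^t$, and let $C_t(\alpha)=[D\omega_{-t}:D\omega]_\alpha$ be the Connes cocycle. It is entire in $\alpha$ (see §3.3). For a state $\nu$, the functionals of [1] are
$$\mathfrak F^{\rm qpsc}_{\nu,t}(\alpha)=\nu(C_t(\alpha)),\qquad \mathfrak F^{\rm anc}_{\nu,t}(\alpha)=\nu\big(C_t(\bar\alpha/2)^*C_t(\alpha/2)\big),$$
$$\mathfrak F^{\rm 2tm}_{\nu,t}(\alpha)=(\nu|_{M_d}\otimes\omega_R)(C_t(\alpha))=\int e^{-\alpha s}\,d\mathbb P_{\nu,t}(s).$$
The last formula is [1, Theorem 2.1(2)], extended there to all states. The measure $\mathbb P_{\nu,t}$ is the law of the measured entropy production. For $\nu=\omega$ we denote the common value of the three functionals by $\mathfrak F_t(\alpha)$.

The system is *mixing* if there is a state $\omega_+$ such that $\nu\circ\tau^t\to\omega_+$ weak-$*$ for every $\omega$-normal state $\nu$. A subset of $\mathbb R$ is *discrete* if it has no accumulation point.

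**Theorem A.** Assume (H1) and (H2).

1. The system is mixing and $\omega_+|_{M_d}$ is faithful. If $X$ is a polynomial in regular fields, then $\omega_t(X)\to\omega_+(X)$ exponentially fast.
2. Let $\Phi_t$ be any of $\mathfrak F_t$, $\mathfrak F^{\rm 2tm}_{\omega_+,t}$, $\mathfrak F^{\rm anc}_{\omega_+,t}$, $\mathfrak F^{\rm qpsc}_{\omega_+,t}$. There are functions $F$ and $c_\Phi$, holomorphic near $\mathbb R$, with $F$ independent of $\Phi$, such that
$$\Phi_t(\alpha)=e^{tF(\alpha)}\big(c_\Phi(\alpha)+O(e^{-\gamma t})\big).\tag{1}$$
Each real point has a complex neighbourhood on which (1) holds uniformly, for some $\gamma>0$.
3. For the first three functionals, $c_\Phi>0$ on $\mathbb R$. Hence **the strong PREF holds on $\mathbb R$**. For qpsc, the real zeros of $c_\Phi$ form a discrete set not containing $0$. Outside this set its growth rate is also $F$.
4. For each real $\alpha$ there is $K$ such that
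$$K^{-1}\mathfrak F_t(\alpha)\le\mathfrak F^{\rm anc}_{\omega_s,t}(\alpha)\le K\,\mathfrak F_t(\alpha)\qquad\text{for all }s,t\ge0.$$

By the Gärtner–Ellis theorem, $\mathbb P_{\omega,t}(t\,\cdot)$ and $\mathbb P_{\omega_+,t}(t\,\cdot)$ therefore satisfy the full large deviation principle with the same rate function $\mathbb I(s)=\sup_\alpha(-\alpha s-F(\alpha))$. For time-reversal invariant systems, $\mathbb I(-s)=\mathbb I(s)+s$ on all of $\mathbb R$, by [1, Proposition 2.6]. Part 4 replaces the constants $e^{\pm Cs}$ of [1, Proposition 2.12] by constants independent of $s$.

Without (H1) and (H2) we have the following.

**Theorem B.**

1. The Cesàro means of $\omega_t$ converge. The limit $F(\alpha)=\lim_t t^{-1}\log\mathfrak F_t(\alpha)$ exists for all real $\alpha$ and is analytic outside a discrete set.
2. If the system is mixing, the strong + qpsc PREF holds on an interval around $0$, with $F$ analytic there.
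3. The set of real $\lambda$ for which the system with interaction $\lambda V$ is not mixing is either $\mathbb R$ or discrete.

Thus mixing at a single coupling, as proved for example in [4] at weak coupling, gives the PREF near $0$ at all couplings outside a discrete set.

**Corollary C.** Assume the hypotheses of the main theorem of [2], and assume that the glued form factors have no real zeros. Then Theorem A holds for every $\lambda\ne0$. If the $\beta_j$ are not all equal, $F$ is strictly convex on $\mathbb R$ for all $\lambda$ outside a discrete set.

These results are specific to free Fermi reservoirs. We do not know whether the exceptional set for qpsc in Theorem A(3) can be nonempty. In [1] it is excluded by assumption (Deform2)(g).

## 3. Transfer operators

### 3.1. Making the interaction even

Let $\widehat{\mathcal O}$ be the $C^*$-algebra generated by $M_d$, self-adjoint unitaries $\kappa_1,\dots,\kappa_M$, and fields $\psi(f)$, $f\in\mathcal K$, with the following relations:

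* $\psi(f)^*=\psi(f^\#)$ and $\{\psi(f),\psi(g)\}=(f,g)$;
* the $\kappa_j$ anticommute with each other and with all fields;
* $M_d$ commutes with the other generators.

Let $\mathcal G$ be the finite group of automorphisms whose $j$th generator changes the signs of $\kappa_j$ and $\psi(\mathcal K_j)$. It contains the total parity $\Theta$. The formula
$$\varphi(f)=i\kappa_j\psi(f),\qquad f\in\mathcal K_j,$$
identifies $\mathcal O$ with the fixed-point algebra of $\mathcal G$. In particular $\Theta(V)=V$. For anticommuting reservoirs we use a single $\kappa$ and $\mathcal G=\{1,\Theta\}$.

Let $\mathcal A$ be the finite-dimensional algebra generated by $M_d$ and the $\kappa_j$. Extend $\tau_0$ and $\varsigma$ so that they fix the $\kappa_j$. Extend $\omega$ as the product of the canonical trace on $\mathcal A$ and the quasi-free state $\omega(\psi(f)\psi(g))=(f,Sg)$. The extension is $\mathcal G$-invariant and has modular group $\varsigma$.

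### 3.2. A Hilbert space of observables

Fix $0<\eta<\pi/\max_j\beta_j$ such that the $v_i$ are regular with some $\eta'>\eta$. Let $\mathcal D$ be the space of all vectors with this property. It is invariant under $\#$, $E$, $e^{zE}$, $e^{zk}$, $S^{\pm1/2}$ and $(1-S)^{-1}$. Define
$$\rho_\pm f=(S^{1/2}f)(\cdot\pm i\eta).$$
These maps are injective. Their ranges contain the Hermite functions, so they are dense. Shifting the contour gives $\langle f,Sg\rangle=\langle\rho_-f,\rho_+g\rangle$.

Let $\mathcal P$ be the $*$-algebra generated by $\mathcal A$ and $\psi(\mathcal D)$. Let $\mathcal F(\mathcal K)$ be the fermionic Fock space, with vacuum $\Omega$, number operator $N$ and annihilation operators $\mathsf a$. Put
$$\mathcal B=\mathcal F(\mathcal K)\otimes\mathcal A,$$
where $\mathcal A$ carries the trace inner product. Since $S(E)+S(-E)=1$, the formulas
$$L(\psi(f))=\mathsf a^*(\rho_+f)+\mathsf a(\rho_-f^\#),\qquad L(q)=(-1)^{N|q|}\otimes q$$
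define a representation of $\mathcal P$ by bounded operators on $\mathcal B$. Here $q\in\mathcal A$ has parity $|q|$. It is not a $*$-representation.

The map $X\mapsto L(X)(\Omega\otimes1)$ sends $\psi(g_1)\cdots\psi(g_p)q$ to $\mathsf a^*(\rho_+g_1)\cdots\mathsf a^*(\rho_+g_p)\Omega\otimes q$ plus terms of lower particle number. It is therefore injective with dense range, and we use it to regard $\mathcal P$ as a subspace of $\mathcal B$.

The group $\mathcal G$ acts unitarily on $\mathcal B$, with $\Theta$ acting as $(-1)^N\otimes\Theta$. Its fixed subspace $\mathcal B_0$ is the closure of $\mathcal P\cap\mathcal O$.

Wick's rule gives $\omega(X)=\langle\Omega\otimes1,X\rangle$. The functionals $\omega(A\,\cdot)$, $A\in\mathcal P$, separate the points of $\mathcal B$, because $\rho_-\mathcal D$ is dense.

For $X\in\mathcal P$ and $f\in\mathcal D$ we have
$$\partial_fX:=\psi(f)X-\Theta(X)\psi(f)=\mathsf a(\rho_-S^{-1}f^\#)X,\tag{2}$$
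$$\psi(Sf)X+\Theta(X)\psi((1-S)f)=\mathsf a^*(\rho_+f)X.\tag{3}$$
To check (2), note that $\partial_f$ is the graded derivation with $\partial_f\psi(g)=(f,g)$ and $\partial_f\mathcal A=0$. The operator on the right has the same graded commutators with the generators, and it kills $\Omega\otimes1$. The left side of (3) equals $\psi(f)X-\partial_{(1-S)f}X$, so (3) follows from $((1-S)f)^\#=Sf^\#$.

By (2), right multiplications by elements of $\mathcal P$ are also bounded. Hence (2) and (3) extend to all $X\in\mathcal B$.

Finally, $\rho_\pm f_t=e^{itE\mp\eta t}\rho_\pm f$. For $t\ge0$ this gives
$$\|\partial_{f_{-t}}\|+\|\mathsf a^*(\rho_+f_t)\|\le C_fe^{-\eta t}.\tag{4}$$
It also shows that $\tau_0^t$ extends to the contraction semigroup $u_te^{-\eta tN}$ on $\mathcal B$, where $u_t=\Gamma(e^{itE})\otimes e^{it[H,\cdot]}$ is unitary.

### 3.3. The semigroups

Let $\mathcal M$ be the set of $A\in\widehat{\mathcal O}$ that are norm limits of sequences $A_n\in\mathcal P$ with the following property: for each $s\in\mathbb R$, the left and right multiplications by $\tau_0^s(A_n)$ and by $\tau_0^s(A_n^*)$ converge in operator norm on $\mathcal B$.

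The limiting operators depend only on $A$, since the functionals $\omega(B\,\cdot)$ separate points. Thus $\mathcal M$ is a $*$-algebra, invariant under $\tau_0$ and $\mathcal G$, which acts on $\mathcal B$ from both sides. A state that is continuous on $\mathcal P$ for the norm of $\mathcal B$ takes the same value on $A\in\mathcal M$ and on $A\cdot1\in\mathcal B$.

For $b\in\mathbb C$ write $X_b=\varsigma^{-ib}(X)$, so that $\psi(f)_b=\psi(e^{-bk}f)$. Define $U_b(t)$ by
$$U_b'(t)=-i\tau_0^t(V_b)U_b(t),\qquad U_b(0)=1.$$
The map $t\mapsto\tau_0^t(V_b)$ is smooth in all the norms used to define $\mathcal M$. Hence $U_b(t)^{\pm1}\in\mathcal M$, and the differential equation holds in these norms. Uniqueness of solutions gives
$$U_b(t+s)=\tau_0^t(U_b(s))U_b(t),\qquad U_b(t)^*=U_{-\bar b}(t)^{-1},\qquad (U_b(t))_c=U_{b+c}(t).$$

Set
$$\tau^t_{[b]}(A)=U_b(t)^{-1}\tau_0^t(A)U_b(t),\qquad T^t_{a,b}X=U_{-a}(t)^{-1}\tau_0^t(X)U_b(t),\qquad T_a=T_{a,a}.$$
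Then $\tau_{[b]}$ is a group of algebra automorphisms of $\mathcal M$. Its generator on $\mathcal P$ is $D_b=\delta_0+i[V_b,\cdot]$, and $\tau_{[0]}=\tau$.

The family $(T^t_{a,b})_{t\ge0}$ is a $C_0$-semigroup on $\mathcal B$ that commutes with $\mathcal G$. Its generator is $\delta_0+W$, with the bounded perturbation
$$WX=iV_{-a}X-iXV_b.$$
Thus $T^t_{a,b}$ is entire in operator norm as a function of $a$, $b$ and a coupling constant. For $A,B\in\mathcal M$ and $X\in\mathcal B$,
$$T_b^t(AXB)=\tau_{[-b]}^t(A)\,T_b^t(X)\,\tau_{[b]}^t(B).\tag{5}$$
Invariance of $\omega$ under $\varsigma$ gives, for $A,X\in\mathcal P$,
$$\omega(A\,T^t_{0,\alpha}X)=\omega\big(A_{-\alpha/2}\,T^t_{\alpha/2}X_{-\alpha/2}\big).\tag{6}$$

Since $\omega_{-t}=\omega(U_0(t)\,\cdot\,U_0(t)^*)$, the formula for the cocycle of a unitarily perturbed state gives $C_t(\alpha)=U_0(t)^{-1}U_\alpha(t)$. Therefore
$$\mathfrak F^{\rm qpsc}_{\nu,t}(\alpha)=\nu(T^t_{0,\alpha}1),\qquad \mathfrak F^{\rm anc}_{\nu,t}(\alpha)=\nu(T^t_{\alpha/2}1),\qquad \mathfrak F^{\rm 2tm}_{\nu,t}(\alpha)=\omega(\varrho_\nu T^t_{\alpha/2}1).\tag{7}$$
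Here $\varrho_\nu$ is the density of $\nu|_{M_d}$ with respect to the normalized trace.

For real $a$ we have $\mathfrak F_t(2a)=\omega(U_a(t)^*U_a(t))$. In the $C^*$-norm, $\|U_a(s)^{-1}\|\le e^{s\|V_a\|}$. Hence
$$\mathfrak F_{t+s}(2a)\ge e^{-2s\|V_a\|}\,\mathfrak F_t(2a),\qquad s,t\ge0.\tag{8}$$

## 4. Quasi-compactness at every coupling

Let $\|\cdot\|_{\rm ess}$ denote the distance to the compact operators.

**Proposition 1.** For all $a,b\in\mathbb C$ and $t\ge0$,
$$\|T^t_{a,b}\|_{\rm ess}\le e^{-\eta t}\,\|T^t_{a,b}\|.$$

*Proof.* By the definition of $L$ and by (2), left and right multiplication by $\varphi(f)=i\kappa_j\psi(f)$ both have the form
$$(\mathsf a^*(g)+\mathsf a(g'))(-1)^N\otimes m,$$
where $m$ is a linear map on $\mathcal A$. So $W$ is a polynomial in finitely many operators $\mathsf a(g)(-1)^N$ and $\mathsf a^*(g)(-1)^N$, with coefficients acting on $\mathcal A$ alone.

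The operator $Y=u_{-t}T^t_{a,b}$ is the propagator over $[0,t]$ of $-\eta N+W(s)$, where $W(s)=u_{-s}Wu_s$. The operator $W(s)$ has the same form as $W$, with test functions $e^{-isE}g$. For $s\in[0,t]$ these form a compact subset of $\mathcal K$.

Let $P$ be a finite-rank orthogonal projection on $\mathcal K$. Define $Y_P$ by replacing every test function by its image under $P$. By compactness and Duhamel's formula, $\|Y_P-Y\|\to0$ as $P\to1$ strongly.

Write
$$\mathcal B=\mathcal F(P^\perp\mathcal K)\otimes\big(\mathcal F(P\mathcal K)\otimes\mathcal A\big),$$
with $\mathsf a(g)$ acting as $(-1)^N\otimes\mathsf a(g)$ for $g\in P\mathcal K$. For such $g$, the operators $\mathsf a(g)(-1)^N$ and $\mathsf a^*(g)(-1)^N$ act trivially on the first factor. Hence
$$Y_P=e^{-\eta tN}\otimes y_P,$$
where $y_P$ acts on a finite-dimensional space.

It follows that $\|Y_P\|=\|y_P\|$. Subtracting the finite-rank operator $|\Omega\rangle\langle\Omega|\otimes y_P$ gives $\|Y_P\|_{\rm ess}\le e^{-\eta t}\|Y_P\|$. Now let $P\to1$. ∎

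Let $a,b$ be real and put $r=\lim_t t^{-1}\log\|T_{a,b}^t\|$. Since $\omega(T^t_{a,b}1)=\mathfrak F_t(a+b)$, (8) shows that $r$ is finite. By Proposition 1, the essential growth bound is at most $r-\eta$.

We can therefore apply the standard theorem on semigroups whose essential growth bound is smaller than their growth bound [11, IV.2.11 and V.3.1]. The spectrum of the generator on the line $\operatorname{Re}z=r$ is a nonempty finite set of isolated eigenvalues. Its Riesz projection $\Pi$ has finite rank, and for some $\gamma>0$
$$T^t_{a,b}=T^t_{a,b}\Pi+O(e^{(r-\gamma)t}).\tag{9}$$
For $T_a$ we write $r_a$ and $\Pi_a$.

## 5. Positivity

Let $\mathcal C$ be the closure in $\mathcal B$ of the set of finite sums $\sum A_i^*A_i$ with $A_i\in\mathcal P$. This cone spans a dense subspace. It is invariant under $\mathcal G$, under $\tau_0^t$, and under $X\mapsto A^*XA$ for $A\in\mathcal M$. Hence it is invariant under $T_a^t$ for real $a$. A continuous functional is *positive* if it is nonnegative on $\mathcal C$.

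**Lemma 2.** If $0\neq h\in\mathcal C$, then $\omega(h)>0$. If $\ell\ne0$ is positive, then $\ell(1)>0$.

*Proof.* Every $A\in\mathcal P$ is entire for $\varsigma$, so it acts on the GNS vector of $\omega$ like a bounded element of the commutant. This gives a constant $K_A$ with $0\le\omega(A^*XA)\le K_A\,\omega(X)$ for all positive $X\in\widehat{\mathcal O}$. By continuity the inequality holds on $\mathcal C$. By polarization, the functionals $\omega(A^*\cdot A)$ separate the points of $\mathcal B$. This proves the first claim.

The second claim follows from $|\ell(A)|^2\le\ell(1)\ell(A^*A)$. ∎

Fix a real $a$, and let $m$ be the size of the largest Jordan block of the generator on $\operatorname{Ran}\Pi_a$. By (9),
$$t^{1-m}e^{-r_at}T_a^t=Z(t)+o(1),\qquad Z(t)=\sum_\theta e^{i\theta t}Z_\theta,$$
where $Z$ is a nonzero trigonometric polynomial. By almost periodicity, each $Z(t)$ is a limit point of the left side. So each $Z(t)$ preserves $\mathcal C$, and so does the mean $Z_0$.

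**Lemma 3.** We have $\omega(Z_01)>0$. Moreover, $\mathfrak F_t(2a)/(t^{m-1}e^{r_at})$ is bounded above and below by positive constants for $t\ge1$.

*Proof.* Suppose $\omega(Z_01)=0$. Lemma 2 gives first $\omega\circ Z_0=0$, and then $Z_0\mathcal C=0$. For $X\in\mathcal C$, the function $\omega(Z(t)X)$ is then a nonnegative trigonometric polynomial with mean zero, so it vanishes. By Lemma 2, $Z(t)X=0$. This contradicts $Z\neq0$.

Consequently $\omega(Z(t)1)$ exceeds a positive constant on a set of times with bounded gaps. This gives the lower bound at all large times in that set, and (8) extends it to all $t\ge1$. The upper bound follows from (9). ∎

In particular $F(2a)=r_a$, and $r_a$ is an eigenvalue of the generator, with eigenvector $Z_01\in\mathcal B_0$.

## 6. Strict positivity

In this section we assume (H1) and (H2). We move $Q_\emptyset$ into $H$, which changes neither $\tau$ nor $\omega$.

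**Proposition 4.** Let $a,b\in\mathbb R$. Let $h\ne0$ belong to $\mathcal C\cap\mathcal B_0\cap\operatorname{Ran}\Pi_b$. Let $\ell\neq0$ be a positive $\mathcal G$-invariant functional with $\ell\circ\Pi_a=\ell$. Then
$$\ell(Q^*hQ)>0\qquad\text{for every nonzero }Q\in M_d.$$

*Proof.* Suppose $\ell(Q^*hQ)=0$ for some $Q\neq0$. By the Cauchy–Schwarz inequality for the form $\ell(A^*hB)$, the matrix $Q$ belongs to the linear space
$$\mathcal N=\{B\in\mathcal M:\ \ell(AhB)=0\text{ for all }A\in\mathcal M\}.$$
This space is $\Theta$-invariant, since $h$ and $\ell$ are. We shall show that it is large enough to force $\ell(1)=0$.

**Step 1: asymptotic fields.** The semigroups are invertible on the finite-dimensional ranges of $\Pi_a$ and $\Pi_b$. For $t\ge0$ we can therefore write
$$h=T_b^th_t,\qquad \ell=\ell_t\circ T_a^t,$$
where $h_t$ is even, and $\|h_t\|\,\|T_b^t\|$ and $\|\ell_t\|\,\|T_a^t\|$ grow at most polynomially.

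For $f\in\mathcal D$ and $t\in\mathbb R$ put
$$\psi_b^t(f)=\tau_{[b]}^t(\psi(f_{-t}))=U_b(t)^{-1}\psi(f)U_b(t).$$
Let $A\in\mathcal M$ and $B\in\mathcal N$. By (2) and (5),
$$T_b^t\,\partial_{f_{-t}}h_t=\psi^t_{-b}(f)\,h-h\,\psi_b^t(f).$$
By (4), the left side tends to $0$ as $t\to+\infty$. Apply $\ell(A\,\cdot\,B)$. The first term on the right gives zero because $B\in\mathcal N$. Hence
$$\ell\big(Ah\,\psi_b^t(f)B\big)\to0.\tag{10}$$

Next put $g=(1-S)^{-1}f$. By (3) and (5), for $X\in\mathcal B$,
$$\mathsf a^*(\rho_+g_t)\,T_a^tX=T_a^t\big[\psi_{-a}^{-t}(Sg)X+\Theta(X)\psi_a^{-t}(f)\big].$$
Take $X=\Theta(A)hB$ and apply $\ell_t$. The left side tends to $0$ by (4), and the first term on the right vanishes. Hence
$$\ell\big(Ah\,\Theta(B)\psi_a^{-t}(f)\big)\to0.\tag{11}$$

Put $v_i^b=e^{-bk}v_i$ and $J_i^b=\partial_{v_i^b}V_b$. Since $(v_i^b,v_l^b)=\delta_{il}$ and $V_b$ is even,
$$[\psi(f),V_b]=\sum_i(f,v_i^b)\,J_i^b.$$
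Therefore
$$\frac d{ds}\psi_b^s(f)=-i\sum_iu_i^b(s)\,\tau_{[b]}^s(J_i^b),\qquad u_i^b(s)=(f,e^{isE}v_i^b).$$
The $u_i^b$ are Schwartz functions. Define
$$\phi_i^+(s)=\ell\big(Ah\,\tau_{[b]}^s(J_i^b)B\big)\quad(s\ge0),\qquad \phi_i^-(s)=\ell\big(Ah\,\Theta(B)\tau_{[a]}^s(J_i^a)\big)\quad(s\le0).$$
These functions are continuous and do not depend on $f$. They are polynomially bounded, because for $s\ge0$
$$h\,\tau_{[b]}^s(J)=T_b^s(h_sJ),\qquad \ell\big(X\tau_{[a]}^{-s}(J)\big)=\ell_s\big((T_a^sX)J\big).$$
Thus (10) and (11) become
$$\ell(Ah\,\psi(f)B)=i\sum_i\int_0^\infty u_i^b\phi_i^+\,ds,\qquad \ell(Ah\,\Theta(B)\psi(f))=-i\sum_i\int_{-\infty}^0u_i^a\phi_i^-\,ds.\tag{12}$$
Subtracting, we obtain for all $f\in\mathcal D$
$$\ell(Ah\,\partial_fB)=i\sum_i\Big(\int_0^\infty u_i^b\phi_i^+\,ds+\int_{-\infty}^0u_i^a\phi_i^-\,ds\Big).\tag{13}$$

**Step 2: the integrands vanish.** Let $\mathcal D_0$ be the span of the vectors $E^pv_i^a$ and $E^pv_i^b$, $p\ge0$. Let $\mathcal P_0$ be the algebra generated by $\mathcal A$ and $\psi(\mathcal D_0)$.

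*Claim.* Let $B\in\mathcal N$. Suppose that either $B\in\mathcal P_0$, or $\partial_fB\in\mathcal N$ for all $f\in\mathcal D$. Then, for all $s\ge0$ and $f\in\mathcal D$,
$$\tau_{[b]}^s(J_i^b)B,\quad B\tau_{[a]}^{-s}(J_i^a),\quad\psi(f)B,\quad B\psi(f)\quad\text{belong to }\mathcal N.\tag{14}$$

In the second case, the left side of (13) is zero. In the first case, it is a finite linear combination of derivatives at $0$ of the $u_i^a$ and $u_i^b$, with coefficients independent of $f$. In both cases (13) takes the form
$$\sum_i\big(\mu_i^+(u_i^b)+\mu_i^-(u_i^a)\big)=0.$$
Here the $\mu_i^\pm$ are tempered distributions, independent of $f$, supported in $\pm[0,\infty)$ and equal to $\phi_i^\pm$ on $\pm(0,\infty)$.

Take $f=e^{-iyE}v_l$ with $y\in\mathbb R$. Then
$$u_i^b(s)=\int e^{i(y+s)E}\,e^{-b\beta_{j(i)}E}\,G_{li}(E)\,dE.$$
By regularity, $e^{cE}G_{li}(E)$ is a Schwartz function for every real $c$. Write $\hat\mu(E)=\int e^{isE}\mu(s)\,ds$. Since $y$ is arbitrary, the tempered distribution
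$$\sum_iG_{li}(E)\big(e^{-b\beta_{j(i)}E}\hat\mu_i^++e^{-a\beta_{j(i)}E}\hat\mu_i^-\big)$$
has zero Fourier transform, and so it vanishes. By (H1), $G^{-1}$ is smooth. Hence, as distributions,
$$e^{cE}\hat\mu_i^++\hat\mu_i^-=0,\qquad c=(a-b)\beta_{j(i)}.$$

If $c=0$, then $\mu_i^++\mu_i^-=0$. Both distributions are then supported at $0$, so $\phi_i^\pm=0$.

If $c\ne0$, then $\hat\mu_i^+=(1+e^{cE})^{-1}(\hat\mu_i^+-\hat\mu_i^-)$. For $\chi\in C_c^\infty(\mathbb R)$ and real $z$ this gives
$$(\mu_i^+*\chi)(z)=\frac1{2\pi}\Big\langle\hat\mu_i^+-\hat\mu_i^-,\ \frac{\hat\chi(E)\,e^{-izE}}{1+e^{cE}}\Big\rangle .$$
The right side is continuous on the closed strip between $\operatorname{Im}z=0$ and $\operatorname{Im}z=c$, and holomorphic inside. It vanishes on a real half-line, hence everywhere, by Schwarz reflection. Thus $\mu_i^+=0$, and then $\mu_i^-=0$.

In both cases $\phi_i^\pm=0$ for every $A$. Together with (12) and the $\Theta$-invariance of $\mathcal N$, this proves (14).

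**Step 3: multiplication by the coupling matrices.** Differentiating (14) at $s=0$ shows that $\mathcal N\cap\mathcal P_0$ is stable under left multiplication by the unital algebra $\mathcal L\subset\mathcal P_0$ generated by $\psi(\mathcal D_0)$ and the elements $D_b^pJ_i^b$, $p\ge0$.

The algebra $\mathcal L$ is invariant under $\Theta$, and hence under each $\partial_{v_i^b}$. It is also invariant under $D_b$, because
$$D_b\psi(w)=\psi(iEw)-i\sum_i(w,v_i^b)J_i^b.$$

Write $V_b=\sum_{I\ne\emptyset}\psi_Iq_I$. Here $\psi_I$ is the ordered product of the $\psi(v_i^b)$, $i\in I$, and $q_I$ is $Q_I$ times a phase and a monomial in the $\kappa_j$. Apply the derivations $\partial_{v_i^b}$, $i\in I$, to $V_b$. The first one produces some $J_i^b\in\mathcal L$, so
$$\pm q_I+\sum_{I'\supsetneq I}\pm\,\psi_{I'\setminus I}\,q_{I'}\in\mathcal L.$$
Downward induction on $|I|$ gives $q_I\in\mathcal L$ for all $I\neq\emptyset$. Hence $V_b\in\mathcal L$. So $\mathcal L$ is invariant under $\delta_0=D_b-i[V_b,\cdot]$, and it contains every $\operatorname{ad}_H^p(q_I)$.

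The same argument applies to right multiplication, with $a$ in place of $b$. Let $w,w'$ be any words in the matrices $\operatorname{ad}_H^p(Q_I)$. We conclude that there is a monomial $\kappa$ in the $\kappa_j$ such that
$$B_0:=wQw'\kappa\in\mathcal N.\tag{15}$$

These words span $M_d$. Indeed, their span $\mathcal W$ is a unital $*$-algebra invariant under $\operatorname{ad}_H$. Derivations of $\mathcal W$ are inner, so $H-K$ commutes with $\mathcal W$ for some $K\in\mathcal W$. Then $H-K$ commutes with $K$, hence with $H$, so it is a scalar by (H2). Thus $H\in\mathcal W$. By (H2) the commutant of $\mathcal W$ is trivial, and $\mathcal W=M_d$.

**Step 4: conclusion.** Let $\mathcal P_R$ be the unital algebra generated by $\psi(\mathcal D)$. We have $\partial_fB_0=0$, and $\partial_f$ lowers the degree in the fields. Induction on the degree, using the second case of the Claim, gives $\mathcal P_RB_0\subset\mathcal N$.

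Hence $\ell(AXB_0)=0$ for all $A\in\mathcal A$ and all $X$ in the closed span $\mathcal X$ of $\mathcal P_R\,h\,\mathcal P_R$.

The space $\mathcal X$ is $\Theta$-invariant. By (2), (3) and density, it is invariant under all creation and annihilation operators. It therefore contains the vacuum component $h_{\rm vac}\in\mathcal A$ of $h$. Since $h$ is $\mathcal G$-invariant, $h_{\rm vac}\in M_d$. Since $\omega(h_{\rm vac})=\omega(h)>0$, we have $h_{\rm vac}\ne0$.

Take $X=h_{\rm vac}$ and $A=A'\kappa^{-1}$ with $A'\in M_d$. By (15),
$$\ell(A'h_{\rm vac}\,wQw')=0.$$
These products span a nonzero two-sided ideal of $M_d$, which must be $M_d$. So $\ell(1)=0$, contradicting Lemma 2. ∎

## 7. Proofs of the theorems

For real $a,b$, call $T_{a,b}$ *simple* if the projection $\Pi$ in (9) has rank one on $\mathcal B_0$.

**Proposition 5.** Under (H1) and (H2), $T_a$ is simple for every real $a$.

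*Proof.* We use the notation of Lemma 3. If $m\ge2$, then $Z_0^2=0$. By Lemma 3, $h=Z_01$ and $\ell=\omega\circ Z_0$ satisfy the hypotheses of Proposition 4 with $b=a$. But $\ell(h)=0$, a contradiction. So $m=1$, and $\Pi_a=Z(0)$ preserves $\mathcal C$.

Let $R$ be $\Pi_a$ composed with the average over $\mathcal G$. It is a projection onto $\Pi_a\mathcal B_0$ that preserves $\mathcal C$. The closed cone $\mathcal C_1=R\mathcal C=\mathcal C\cap\operatorname{Ran}R$ spans the finite-dimensional space $\operatorname{Ran}R$. By Lemma 2 it contains no line.

Let $Y=\mathcal C_1-\mathcal C_1$. The separating functionals $\omega(A^*\cdot A)$ are real on $Y$, so $\operatorname{Ran}R=Y\oplus iY$.

Suppose $\dim Y\ge2$. Then $\mathcal C_1$ has a nonzero boundary point $h$ in $Y$. Choose a nonzero supporting functional $\ell_0$ with $\ell_0\ge0$ on $\mathcal C_1$ and $\ell_0(h)=0$, and extend it complex-linearly. Then $h$ and $\ell=\ell_0\circ R$ contradict Proposition 4. ∎

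The next lemma does not use (H1) or (H2).

**Lemma 6.**

(a) The system is mixing if and only if $T_0$ is simple. In that case, on $\mathcal B_0$, $T_0^t$ converges exponentially fast in norm to $X\mapsto\omega_+(X)1$.

(b) Let $\alpha_0$ be real and let $T_{\alpha_0/2}$ be simple. Then on $\mathcal B_0$, uniformly for complex $\alpha$ near $\alpha_0$,
$$T^t_{\alpha/2}=e^{tF(\alpha)}\big(R_\alpha+O(e^{-\gamma t})\big),\qquad T^t_{0,\alpha}=e^{tF(\alpha)}\big(R'_\alpha+O(e^{-\gamma t})\big).\tag{16}$$
Here $F$ is a holomorphic extension of $\alpha\mapsto r_{\alpha/2}$, and $R_\alpha$, $R'_\alpha$ are holomorphic rank-one projections.

*Proof.* (a) Since $T_0^t1=1$, Lemma 3 gives $r_0=0$ and $m=1$. If $T_0$ is simple, (9) gives the stated convergence with $\omega_+=\omega\circ\Pi_0$. Then
$$\omega(A^*\tau^t(X)A)\to\omega(A^*A)\,\omega_+(X)\qquad(A,X\in\mathcal P\cap\mathcal O),$$
and mixing follows by density.

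Conversely, mixing implies this limit. By (9), the almost periodic function $\omega(A^*(T_0^t\Pi_0X)A)$ then converges, so it is constant. The functionals $\omega(A^*\cdot A)$ with $A\in\mathcal P\cap\mathcal O$ separate the points of $\mathcal B_0$, by polarization and averaging over $\mathcal G$. Hence $\Pi_0X=\omega_+(X)1$.

(b) In (9), both $r$ and the exponential polynomial $T^t\Pi$ are determined by the large-time behaviour of the matrix elements $\omega(A\,T^tX)$ with $A,X\in\mathcal P$. Now use (6) with $\alpha$ real. It shows that $T_{0,\alpha}$ and $T_{\alpha/2}$ have the same growth bound, and that (6) remains true with each $T^t$ replaced by $T^t\Pi$. So if $T_{\alpha/2}$ is simple, then $T_{0,\alpha}$ is simple, with the same leading eigenvalue $r_{\alpha/2}$.

At $\alpha_0$, each of the two time-one maps on $\mathcal B_0$ thus has an algebraically simple leading eigenvalue, and the rest of its spectrum lies in a strictly smaller disc. Both maps are entire in $\alpha$. Analytic perturbation theory [12, Chapter VII] gives expansions of the form (16) for integer $t$. The semigroup property extends them to all $t\ge0$. For real $\alpha$ near $\alpha_0$, both exponents equal $r_{\alpha/2}$, so they agree as holomorphic functions. ∎

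### Proof of Theorem A

Mixing follows from Proposition 5 and Lemma 6(a). For the exponential rate, choose $\eta$ small enough that $X\in\mathcal P$. Extend $\omega_+$ to $\mathcal B$ by averaging over $\mathcal G$. Proposition 4 with $a=b=0$, $h=1$ and $\ell=\omega_+$ shows that $\omega_+|_{M_d}$ is faithful. This proves part 1.

Part 2 follows from (7), (16) and Proposition 5. With $h_\alpha=R_\alpha1$, the four coefficients $c_\Phi(\alpha)$ are
$$\omega(h_\alpha),\qquad\omega(\varrho_{\omega_+}h_\alpha),\qquad\omega_+(h_\alpha),\qquad\omega_+(R'_\alpha1).$$

For part 3, let $\alpha$ be real. Then $h_\alpha\in\mathcal C$ by (16), and $\omega(h_\alpha)>0$ by Lemma 3. The functional $Q\mapsto\omega(Qh_\alpha)$ on $M_d$ is positive, since $\omega(QQ^*h_\alpha)=\omega(Q^*h_\alpha Q)$. As $\varrho_{\omega_+}$ is positive definite, the second coefficient is positive.

The third coefficient is positive by Proposition 4, applied with $a=0$, $b=\alpha/2$, $\ell=\omega_+$ and $Q=1$. The fourth is analytic on $\mathbb R$ and equals $1$ at $\alpha=0$, so its real zeros are discrete.

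For part 4, put $X_t=e^{-tF(\alpha)}T^t_{\alpha/2}1$ and $X_\infty=h_\alpha$. The function
$$(s,t)\mapsto e^{-tF(\alpha)}\,\mathfrak F^{\rm anc}_{\omega_s,t}(\alpha)=\omega(T_0^sX_t)$$
extends continuously to $[0,\infty]^2$, with value $\omega_+(X_t)$ at $s=\infty$.

We have $\omega_+(X_t)>0$ for all $t\in[0,\infty]$. For finite $t$ this holds because $X_t$ is a positive invertible element of $\mathcal O$, and for $t=\infty$ it is part 3. Since $\omega_+\circ T_0^s=\omega_+$, the element $T_0^sX_t\in\mathcal C$ is nonzero. Lemma 2 gives $\omega(T_0^sX_t)>0$.

By compactness, the function is bounded above and below by positive constants. Comparing with its values at $s=0$ gives part 4. ∎

*Relation with resonances.* In the GNS representation, the Liouvilleans of [1] satisfy
$$e^{it\mathcal L_{1/2-\alpha}}X\Omega_\omega=\tau^t(X)C_t(\alpha)\Omega_\omega=(T^t_{0,\alpha}X)\Omega_\omega .$$
Taking the Laplace transform of (16) shows that the resolvent matrix elements between polynomial vectors continue meromorphically, with a simple leading pole at $\mathcal E(\frac12-\alpha)=iF(\alpha)$. This is the formula of [1, Theorem 4.4], now for every real $\alpha$.

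### Proof of Theorem B

(1) Since $r_0=0$ and $m=1$ for $T_0$, the Cesàro means of $T_0^t$ converge to $Z_0$. Hence those of $\omega_t$ converge on $\mathcal P$, and by density on $\mathcal O$.

By Lemma 3, $F(\alpha)=r_{\alpha/2}$ exists. It is a finite limit of convex functions, hence continuous. Also $e^{F(\alpha)}$ is an isolated eigenvalue of finite multiplicity of the entire family $T^1_{\alpha/2}$. Locally it is therefore a continuous root of a monic polynomial with holomorphic coefficients. Such a root is analytic outside a discrete set.

(2) Apply Lemma 6 with $\alpha_0=0$, and use (7). All four coefficients equal $1$ at $\alpha=0$, so they are nonzero nearby.

(3) Let $n(\lambda)$ be the total algebraic multiplicity of the unimodular eigenvalues of $T_0^1$ on $\mathcal B_0$, for the interaction $\lambda V$. By Lemma 6(a), the system is mixing if and only if $n(\lambda)=1$.

Fix a real $\lambda_0$. For $\lambda$ near $\lambda_0$, only the $n(\lambda_0)$ eigenvalues issuing from the unit circle can be unimodular. Write them as $e^{iz(\lambda)}$, where each $z$ is a Puiseux series in $(\lambda-\lambda_0)^{1/p}$. For real $\lambda$ the spectral radius is $1$, so every branch satisfies $\operatorname{Im}z\ge0$.

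On a small interval to the right of $\lambda_0$, each branch is either never real or always real. In the second case all its coefficients are real.

Suppose such a branch contained a non-integer power, and let $l/p$ be the first one. For $\lambda<\lambda_0$, the two determinations $|\lambda-\lambda_0|^{1/p}e^{\pm i\pi/p}$ would give imaginary parts of opposite signs, because $\sin(\pi l/p)\neq0$. This is impossible. So the branch is holomorphic, and it is real on both sides of $\lambda_0$.

The same argument applies with left and right exchanged. Hence $n$ is constant on a punctured neighbourhood of $\lambda_0$, with value at most $n(\lambda_0)$. Since $\mathbb R$ is connected, $n$ equals its minimum outside a discrete set. ∎

### Proof of Corollary C

Assumption (SFM0) of [2] makes $G$ diagonal and gives $Q_\emptyset=0$. So (H1) is the absence of real zeros, and (H2) follows from (SFM7)(b). Thus Theorem A applies for every $\lambda\ne0$.

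The leading eigenvalue is simple, so $F$ is jointly analytic in $(\lambda,\alpha)\in(\mathbb R\setminus\{0\})\times\mathbb R$. If the temperatures are not all equal, the main theorem of [2] shows that $F$ is strictly convex on $[0,1]$ for all small $\lambda\ne0$. Hence $F(0)+F(1)-2F(\frac12)$ vanishes only for a discrete set of $\lambda$. For every other $\lambda$, the function $F$ is convex, analytic and not affine, so it is strictly convex. ∎

## References

1. T. Benoist, L. Bruneau, V. Jakšić, A. Panati, C.-A. Pillet, *Entropic fluctuations in statistical mechanics II. Quantum dynamical systems*, Commun. Math. Phys. 406, 201 (2025); arXiv:2409.15485.
2. T. Benoist, L. Bruneau, V. Jakšić, A. Panati, C.-A. Pillet, *Entropic fluctuation theorems for the spin–fermion model*, J. Math. Phys. 67, 022101 (2026); arXiv:2411.14841.
3. T. Benoist, L. Bruneau, V. Jakšić, A. Panati, C.-A. Pillet, *Entropic fluctuations in quantum statistical mechanics: a review*, arXiv:2610.40463.
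4. V. Jakšić, C.-A. Pillet, *Non-equilibrium steady states of finite quantum systems coupled to thermal reservoirs*, Commun. Math. Phys. 226 (2002).
5. W. De Roeck, *Large deviation generating function for currents in the Pauli–Fierz model*, Rev. Math. Phys. 21 (2009).
6. V. Jakšić, Y. Ogata, Y. Pautrat, C.-A. Pillet, *Entropic fluctuations in quantum statistical mechanics. An introduction*, arXiv:1106.3786.
7. M. Könenberg, M. Merkli, H. Song, *Ergodicity of the spin-boson model for arbitrary coupling strength*, arXiv:1403.3634.
8. V. Jakšić, C.-A. Pillet, *On entropy production in quantum statistical mechanics*, Commun. Math. Phys. 217 (2001).
9. H. Spohn, *An algebraic condition for the approach to equilibrium of an open N-level system*, Lett. Math. Phys. 2 (1977).
10. V. Jakšić, C.-A. Pillet, M. Westrich, *Entropic fluctuations of quantum dynamical semigroups*, J. Stat. Phys. 154 (2014).
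11. K.-J. Engel, R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations*, Springer, 2000.
12. T. Kato, *Perturbation Theory for Linear Operators*, Springer, 1966.
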